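\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Inertial manifolds for the NSE with weak dispersion]{Inertial manifolds for the Navier-Stokes equations with arbitrarily weak dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of inertial manifolds for the equations
\[
\partial_t u+\nu(-\Delta)^{\beta}u+\delta Du+(u\cdot\nabla)u+\nabla p=f,\quad \nabla\cdot u=0,\quad\text{on }\mathbb T^d,
\]
for every $\nu>0$, every smooth force, and every $\delta\neq0$. Here $D$ is an explicit skew-adjoint Fourier multiplier whose order does not exceed that of the viscous term. In two dimensions the result includes the ordinary viscosity $\beta=1$. In three dimensions it includes the Lions exponent $\beta=\frac54$, and it suffices to give the viscosity coefficient a small antisymmetric part. The dispersion removes the resonances between high and low modes, so that a change of variables eliminates the derivative from the nonlinearity near a chosen wave number. The case $\delta=0$ is not covered.
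\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

An inertial manifold (IM) is a finite-dimensional invariant Lipschitz manifold such that every solution converges exponentially to a solution lying on it. Whether the Navier-Stokes equations (NSE) have one has been asked since the notion appeared in \cite{FST}.

The usual approach is to replace $-\Delta$ by $(-\Delta)^\beta$ and then to lower $\beta$. On the torus, Gal and Guo \cite{GG} obtained IMs for $\beta\ge\frac32$ in two and three dimensions, and Guo \cite{Guo} reached $\beta>\frac{17}{12}$ in two dimensions. The natural targets are the physical value $\beta=1$ in 2D and the threshold $\beta=\frac54$ of Lions' well-posedness theorem \cite{Lions} in 3D.

We reach both values, at the price of an arbitrarily small term that dissipates nothing. On $\mathbb T^d=[0,2\pi]^d$, $d=2,3$, consider
\begin{equation}\label{NSE}
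\partial_t u+\nu(-\Delta)^{\beta}u+\delta Du+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
where, for a fixed vector $e\in\mathbb R^d$ and an order $\gamma\le2\beta$,
\begin{equation}\label{D}
Du=(e\cdot\nabla)(-\Delta)^{(\gamma-1)/2}u,\qquad\text{or, if }d=3,\qquad Du=e\times(-\Delta)^{\gamma/2}u .
\end{equation}
Both operators are skew-adjoint and commute with $\Delta$. Hence the energy identity, and the enstrophy identity in 2D, are exactly those of the case $\delta=0$. The two main examples are
\begin{align}
\partial_tu-\nu\Delta u+\delta(e\cdot\nabla)(-\Delta)^{1/2}u+(u\cdot\nabla)u+\nabla p&=f\quad\text{on }\mathbb T^2,\label{ex2}\\
\partial_tu+(\nu I+\delta\,e\times)(-\Delta)^{5/4}u+(u\cdot\nabla)u+\nabla p&=f\quad\text{on }\mathbb T^3.\label{ex3}
\end{align}
Equation \eqref{ex2} has the viscosity and the scaling of the 2D NSE. In \eqref{ex3} the hyperviscosity coefficient has an antisymmetric part, as the viscosity does in fluids with odd viscosity \cite{Odd}. We show that, for almost every $e$, both equations have IMs at every Reynolds number, however small $\delta\ne0$ is.

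The difficulty is the following. At wave number $R$, advection has size $R$. For $\beta=1$, the gaps in the spectrum of the viscous term are much smaller than $R$. Advection by the Fourier mode $j$ of the velocity couples the wave vectors $\xi$ and $\xi+j$. If $\Lambda(\xi)$ is the symbol of the linear part, removing this coupling by a change of variables requires division by $\nabla\Lambda(\xi)\cdot j$.

Without dispersion, this divisor vanishes whenever $\xi\perp j$. With dispersion it is complex, and where its real part vanishes its imaginary part is $\pm\delta|\xi|^{\gamma-1}e\cdot j$. So for a Diophantine vector $e$ there are no resonances. We exploit this to remove the first-order term near $|\xi|=R$ altogether. What remains is small compared with the available spectral gaps.

\subsection{The literature}

The classical construction of IMs rests on a spectral gap condition \cite{FST,Temam}. We use the version in weighted $L^2$ spaces due to Miklav\v{c}i\v{c} \cite{Mik}, following the exposition of Zelik \cite{Zelik}.

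When that condition fails, the main alternative is the spatial averaging method of Mallet-Paret and Sell \cite{MS}. It underlies the results of \cite{GG,Guo} and the treatment of other regularized NSE in \cite{KLSZ}. In 2D it depends on the sparseness of lattice points in annuli, whose limitations were determined in \cite{GI}. Kostianko, Sun and Zelik \cite{KSZ} combined it with averaging in time, produced by dispersion, for the 3D complex Ginzburg-Landau equation. Theirs is the closest earlier use of dispersion that we know of; the nonlinearity there contains no derivatives. For a recent study of IMs associated with periodic flows on spheres, see \cite{VN}.

A second alternative is to transform the equation. Vukadinovic \cite{Vuk} did this for Burgers-type equations. Kostianko and Zelik \cite{KZ} treated one-dimensional reaction-diffusion-advection equations by multiplying the unknown by a factor that depends on its low modes. We borrow that idea, but our factor is a pseudodifferential operator. Operators with exponential symbols are a familiar way to handle first-order terms in dispersive equations; see Doi \cite{Doi}. To return to the original Fourier coordinates we use the Wiener-Hopf factorization from the theory of Toeplitz operators \cite{BS}.

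\section{The main result}

Let $H$ be the space of real, divergence-free fields in $L^2(\mathbb T^d)^d$ with zero mean. Set $\|u\|^2=\sum|\hat u_\xi|^2$ and $\|u\|_{H^s}^2=\sum|\xi|^{2s}|\hat u_\xi|^2$. Write $A=-\Delta$, let $\PP$ be the Leray projector onto $H$, and put $B(u,v)=\PP(u\cdot\nabla)v$. Then \eqref{NSE} reads
\begin{equation}\label{eq}
\partial_tu+\Lambda u+B(u,u)=f,\qquad \Lambda=\nu A^\beta+\delta\,\PP D .
\end{equation}
Let $S(t)$ be its solution semigroup. Let $P_N$ be the projector onto the first $N$ eigenfunctions of $A$, and $Q_N=I-P_N$.

\begin{definition}\label{def}
A set $\mathcal M\subset H$ is an \emph{inertial manifold} with rate $\alpha>0$ if the following hold.
\begin{enumerate}
\item $\mathcal M$ contains the global attractor, and $S(t)\mathcal M\subset\mathcal M$ for $t\ge0$.
\item There are an open set $U\subset P_NH$ and a Lipschitz map $\Phi:P_NH\to Q_NH$ such that $\mathcal M=\{p+\Phi(p):p\in U\}$.
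\item For each bounded subset of $H$ there are $t_0$ and $C$ such that every $u_0$ in that subset has a $v_0\in\mathcal M$ with
\[
\|S(t_0+t)u_0-S(t)v_0\|\le Ce^{-\alpha t},\qquad t\ge0 .
\]
\end{enumerate}
\end{definition}

We assume that $e$ is Diophantine: for some $c_0,\kappa>0$,
\begin{equation}\label{dio}
|e\cdot j|\ge c_0|j|^{-\kappa}\qquad\text{for all }j\in\mathbb Z^d\setminus\{0\}.
\end{equation}
This holds for almost every $e$, and for instance for $(1,\sqrt2)$ and $(1,2^{1/3},2^{2/3})$.

\begin{theorem}\label{main}
Suppose that either
\begin{enumerate}
\item[(a)] $d=2$, $\ 1\le\beta<\frac32$ and $2\le\gamma\le2\beta$, or
\item[(b)] $d=3$, $\ \frac54\le\beta<\frac32$ and $2<\gamma\le2\beta$.
\end{enumerate}
Let $D$ be as in \eqref{D}, with $e$ satisfying \eqref{dio}. Then, for every $\nu>0$, every real $\delta\ne0$ and every smooth $f\in H$, equation \eqref{eq} has inertial manifolds with arbitrarily large rates.
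\end{theorem}

In particular, every solution converges exponentially to $p(t)+\Phi(p(t))$, where $p(t)$ solves the system of ordinary differential equations
\[
\dot p+\Lambda p+P_NB\big(p+\Phi(p),p+\Phi(p)\big)=P_Nf .
\]

\begin{remark}
Definition \ref{def} concerns equation \eqref{eq} itself. A ``prepared'' equation, truncated outside an absorbing ball, appears only in the proof. This is why the base $U$ is an open subset of $P_NH$ and tracking starts after a time $t_0$.
\end{remark}

\begin{remark}
When $\beta>1$, the dispersion may have strictly lower order than the viscous term. In all cases, the proof uses the precise form of $D$ only at large wave numbers. So $D$ may be set to zero on all modes below any prescribed wave number.
\end{remark}

\section{The proof of the main result}

We first put the two choices of $D$ into one form:
\begin{equation}\label{symb}
\Lambda=\sum_\sigma\Lambda_\sigma\PP_\sigma,\qquad
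\Lambda_\sigma(\xi)=\nu|\xi|^{2\beta}+i\delta_\sigma|\xi|^{\gamma-1}e\cdot\xi ,
\end{equation}
where $\Lambda_\sigma$ acts as a scalar Fourier multiplier. For the first choice in \eqref{D} there is a single index $\sigma$, with $\PP_\sigma=\PP$ and $\delta_\sigma=\delta$.

For the second choice, $\sigma=\pm1$ and $\PP_\sigma=\frac12(I+\sigma A^{-1/2}\operatorname{curl})\PP$ are the helical projectors. Since $\operatorname{curl}(e\times u)=-(e\cdot\nabla)u$ for $u\in H$, formula \eqref{symb} holds with $\delta_\sigma=-\sigma\delta$.

In both cases the $\PP_\sigma$ are real, mutually orthogonal projectors with sum $\PP$. Their symbols are smooth away from the origin and homogeneous of degree zero.

\subsection{An abstract model}

Fix $R>4$ such that no lattice point has $|\xi|=R$. Let $P$ and $Q$ project onto the modes $|\xi|<R$ and $|\xi|>R$, so that $P=P_N$ on $H$ for some $N$. Put
\[
\alpha=\nu R^{2\beta},\qquad w(\xi)=\big|\nu|\xi|^{2\beta}-\alpha\big|,\qquad m=\min_{\xi\in\mathbb Z^d}w(\xi)>0 .
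\]
Let $X$ be the space $H\cap H^\beta$ with the equivalent norm $\|v\|_X^2=\sum w(\xi)|\hat v_\xi|^2$. Consider
\begin{equation}\label{abs}
\partial_tv+\Lambda v=G(v),
\end{equation}
where $G:X\to H$ is bounded and
\begin{equation}\label{lip}
\|G(v)-G(v')\|\le\varepsilon\sqrt m\,\|v-v'\|_X,\qquad 0<\varepsilon\le\tfrac12 .
\end{equation}
By the usual energy estimates, \eqref{abs} has unique solutions in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);X)$. They define a continuous semigroup $\Sigma(t)$ on $H$.

\begin{lemma}\label{LP}
There is a map $\Psi:PH\to QH$, with Lipschitz constant at most $\varepsilon$, whose graph $\mathcal M_1$ has the following properties.
\begin{enumerate}
\item It is invariant under $\Sigma(t)$ and contains every complete trajectory that is bounded in $X$.
\item For every solution $v$ with $\|v(0)\|\le r$, there is a solution $y$ on $\mathcal M_1$ with $\|v(t)-y(t)\|\le C(r)e^{-\alpha t}$ for $t\ge1$.
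\item If the range of $G$ is bounded in $H^{s-1}$, then the range of $\Psi$ is bounded in $H^{s+1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L^2_\alpha$ denote the functions $g$ for which $e^{\alpha t}g$ is square integrable in time. For $g\in L^2_\alpha(\mathbb R;H)$, the only solution of $\partial_tv+\Lambda v=g$ in $L^2_\alpha$ is
\[
\mathcal Kg(t)=\int_{-\infty}^te^{-(t-\tau)\Lambda}Qg(\tau)\,d\tau-\int_t^\infty e^{-(t-\tau)\Lambda}Pg(\tau)\,d\tau .
\]
Each mode of $e^{\alpha t}\mathcal Kg$ is the convolution of the same mode of $e^{\alpha t}g$ with a kernel of modulus $e^{-w(\xi)|t|}$ on a half-line. Young's inequality gives
\begin{equation}\label{K}
\|\mathcal Kg\|_{L^2_\alpha X}\le m^{-1/2}\|g\|_{L^2_\alpha H},\qquad
\sup_te^{\alpha t}\|\mathcal Kg(t)\|\le(2m)^{-1/2}\|g\|_{L^2_\alpha H}.
\end{equation}

A function $v\in L^2_\alpha((-\infty,0];X)$ solves \eqref{abs} with $Pv(0)=p$ exactly when
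\[
v=e^{-t\Lambda}p+\mathcal K\big(\mathbf 1_{t<0}\,G(v)\big).
\]
By \eqref{lip} and \eqref{K}, the right side is an $\varepsilon$-contraction in $v$. Let $v_p$ be its fixed point, and set $\Psi(p)=Qv_p(0)$. The norm of $e^{-t\Lambda}p$ in this space is $\|p\|/\sqrt2$. So the second bound in \eqref{K} yields
\[
\|\Psi(p)-\Psi(p')\|\le\frac{\varepsilon}{2(1-\varepsilon)}\|p-p'\|\le\varepsilon\|p-p'\| .
\]
Thus $\mathcal M_1$ consists of the points that have a past trajectory in $L^2_\alpha X$. This description proves (1).

For (2), take a smooth $\theta(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, and consider
\[
z=\mathcal K\big(G(\theta v+z)-\theta G(v)-\theta'v\big).
\]
At $z=0$ the argument of $\mathcal K$ is bounded and vanishes for $t\ge1$. Hence the contraction principle gives a solution $z\in L^2_\alpha(\mathbb R;X)$, and $\|z(t)\|\le C(r)e^{-\alpha t}$ by \eqref{K}. The function $y=\theta v+z$ solves \eqref{abs} on $\mathbb R$, and its past belongs to $L^2_\alpha X$. So it lies on $\mathcal M_1$.

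Finally, $\Psi(p)=\int_0^\infty e^{-\tau\Lambda}QG(v_p(-\tau))\,d\tau$. The norm of $e^{-\tau\Lambda}$ from $H^{s-1}$ to $H^{s+1/2}$ is at most $C\tau^{-3/(4\beta)}e^{-\nu\tau/2}$, which is integrable. This proves (3).
\end{proof}

\subsection{Absence of resonances in annuli}

The next lemma is the only place where we use $\delta\ne0$.

\begin{lemma}\label{nonres}
There is $c>0$ such that, for all $\xi\in\mathbb R^d$ with $|\xi|\ge1$ and all $j\in\mathbb Z^d\setminus\{0\}$,
\[
|\nabla\Lambda_\sigma(\xi)\cdot j|\ge c\,|\xi|^{\gamma-1}|j|^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\nabla\Lambda_\sigma(\xi)\cdot j$. Then
\[
\operatorname{Re}\zeta=2\beta\nu|\xi|^{2\beta-2}\,\xi\cdot j,\qquad
\operatorname{Im}\zeta=\delta_\sigma|\xi|^{\gamma-1}e\cdot j+\delta_\sigma(\gamma-1)|\xi|^{\gamma-3}(e\cdot\xi)(\xi\cdot j).
\]
Since $\gamma\le2\beta$, the last term is bounded by $C|\operatorname{Re}\zeta|$. Hence $|\delta||\xi|^{\gamma-1}|e\cdot j|\le C|\zeta|$, and \eqref{dio} applies.
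\end{proof}

From now on, $(R,K)$ runs through a sequence with $R\to\infty$ and $K\ge\frac12$, such that
\begin{equation}\label{gap}
\big||\xi|^2-R^2\big|\ge K\quad\text{for all }\xi\in\mathbb Z^d,\qquad\text{and }K\to\infty\text{ if }\gamma=2 .
\end{equation}
If $\gamma>2$, take $R^2\in\mathbb N+\frac12$ and $K=\frac12$. If $\gamma=2$, then $d=2$, and such a sequence exists because the gaps between sums of two squares are unbounded \cite{Richards}. In both cases,
\begin{equation}\label{m}
m\ge\nu KR^{2\beta-2}.
\end{equation}
Until Subsection \ref{end}, constants do not depend on $(R,K)$, and $o(1)$ refers to this sequence.

Let $\mathcal P$ project onto the low modes $|\xi|\le R/4$, and let $\mathcal I$ project onto the intermediate modes $R/4<|\xi|\le4R$.

For a scalar symbol $a(x,\xi)=\sum_ja_j(\xi)e^{ij\cdot x}$, define
\[
\Op(a)h=\sum_{\xi\in\mathbb Z^d}a(x,\xi)\,\hat h_\xi\,e^{i\xi\cdot x},\qquad
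|a|_k=\sum_j(1+|j|)^k\sup_{\xi\in\mathbb R^d}|a_j(\xi)| .
\]
These norms satisfy $|ab|_k\le|a|_k|b|_k$. The symbol of $\Op(a)\Op(b)$ is $\sum_{j,l}a_j(\xi+l)b_l(\xi)e^{i(j+l)\cdot x}$. Therefore, in the operator norm of $L^2$,
\begin{equation}\label{calc}
\|\Op(a)\|\le|a|_0,\qquad\|\Op(a)\Op(b)-\Op(ab)\|\le|\nabla_\xi a|_0\,|b|_1 .
\end{equation}

Suppose that $a$ vanishes unless $R/2\le|\xi|\le2R$, and that $h=\PP_\sigma h$. Then $g=(I-\mathcal I\PP_\sigma)\Op(a)h$ satisfies
\begin{equation}\label{leak}
R\|g\|+\|\nabla g\|\le C|a|_2\|h\| .
\end{equation}
Indeed, the symbol of $I-\mathcal I\PP_\sigma$ at $\xi+j$, applied to $\hat h_\xi$, has size at most $C|j|R^{-1}|\hat h_\xi|$. This is trivial for $|j|\ge R/4$. For $|j|<R/4$, the mode $\xi+j$ is intermediate, and the bound follows from the smoothness and homogeneity of the symbol of $\PP_\sigma$.

We can now define the change of variables. Fix a smooth $\chi:\mathbb R\to[0,1]$, supported in $[\frac12,2]$ and equal to $1$ on $[\frac34,\frac32]$, and let $\chi_R(\xi)=\chi(|\xi|/R)$. For $p\in\mathcal PH$, set
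\begin{equation}\label{phi}
\varphi_\sigma[p](x,\xi)=-i\chi_R(\xi)\sum_{j\ne0}\frac{\hat p_j\cdot\xi}{\nabla\Lambda_\sigma(\xi)\cdot j}\,e^{ij\cdot x},\qquad a_\sigma=e^{\varphi_\sigma[p]} .
\end{equation}
Since $p$ has zero mean, $a_\sigma$ solves
\begin{equation}\label{homol}
-i\nabla\Lambda_\sigma(\xi)\cdot\nabla_xa_\sigma=-i\chi_R\,(p\cdot\xi)\,a_\sigma .
\end{equation}

Let $s_0=2\kappa+5$. On the support of $\chi_R$ we have $|\nabla^2\Lambda_\sigma|\le CR^{2\beta-2}$. So Lemma \ref{nonres} gives
\begin{equation}\label{phib}
\begin{aligned}
|\varphi_\sigma[p]|_3&\le CR^{2-\gamma}\|p\|_{H^{s_0}},\\
|\nabla_\xi\varphi_\sigma[p]|_0&\le C\big(R^{1-\gamma}+R^{2\beta+1-2\gamma}\big)\|p\|_{H^{s_0}}\le CR^{2\beta-3}\|p\|_{H^{s_0}} .
\end{aligned}
\end{equation}
Define
\[
T(p)=I+\mathcal I\sum_\sigma\PP_\sigma\Op(a_\sigma-1)\PP_\sigma .
\]
Since $a_\sigma(x,-\xi)=\overline{a_\sigma(x,\xi)}$, this operator preserves real fields, so it acts on $H$. It changes only the intermediate modes: $T-I=\mathcal I(T-I)\mathcal I$. We write $T'[q]$ and $T''[q,q']$ for its derivatives with respect to $p$.

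\begin{lemma}\label{T}
Fix $r>0$. For large $R$, uniformly in $\|p\|_{H^{s_0}}\le r$, the operator $T=T(p)$ is invertible, and
\begin{gather}
\|T^{\pm1}\|\le C,\quad\|T'[q]\|\le C\|q\|_{H^{s_0}},\quad\|T''[q,q']\|\le C\|q\|_{H^{s_0}}\|q'\|_{H^{s_0}},\label{Tb}\\
\|PTPh\|\ge c\|Ph\|\quad\text{for all }h\in H.\label{WH}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $T$, $T'$ and $T''$ follow from \eqref{calc} and \eqref{phib}, since $\varphi_\sigma[p]$ is linear in $p$. If $\gamma>2$, then $\|T-I\|\le CR^{2-\gamma}=o(1)$, which gives the remaining assertions.

Let $\gamma=2$. There is then a single index $\sigma$, which we drop. By \eqref{leak}, $T(p)=\Op(e^{\varphi})+O(R^{-1})$ on $H$. Since $\beta<\frac32$, \eqref{calc} and \eqref{phib} give $T(p)T(-p)=I+o(1)$, and likewise in the other order. Hence $T^{-1}$ exists and is uniformly bounded.

For \eqref{WH}, take a smooth $\eta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Split $\varphi=\varphi^++\varphi^-$, where
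\[
\varphi^+_j(\xi)=\eta\big(\xi\cdot j/\sqrt K\big)\,\varphi_j(\xi).
\]
Then $|\varphi^\pm|_1\le C$ and $|\nabla_\xi\varphi^\pm|_0\le C(R^{2\beta-3}+K^{-1/2})=o(1)$. Put $E_\pm=\Op(e^{\varphi^\pm})$ and $F_\pm=\Op(e^{-\varphi^\pm})$. These operators are uniformly bounded, and \eqref{calc} gives
\begin{equation}\label{fact}
T=E_+E_-+o(1)\quad\text{on }H,\qquad F_\pm E_\pm=I+o(1).
\end{equation}

We claim that
\begin{equation}\label{tri}
PF_+Q=o(1),\qquad QE_-P=o(1).
\end{equation}
The $j$-th coefficient of $(\varphi^+)^n$ vanishes at $\xi$ unless $\xi\cdot j\ge-n\sqrt K$. If $|\xi|>R>|\xi+j|$, then \eqref{gap} forces $\xi\cdot j\le-K$. So only the powers $n\ge\sqrt K$ contribute to $PF_+Q$, and its norm is at most $\sum_{n\ge\sqrt K}C^n/n!$.

Similarly, the $j$-th coefficient of $(\varphi^-)^n$ vanishes unless $\xi\cdot j\le n\sqrt K$. If $|\xi|<R<|\xi+j|$, then $|j|\ge\sqrt K$ or $\xi\cdot j\ge K/2$. Hence
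\[
\|QE_-P\|\le K^{-1/2}|e^{\varphi^-}|_1+\sum_{n\ge\sqrt K/2}C^n/n! .
\]
This proves \eqref{tri}.

By \eqref{fact} and \eqref{tri}, on $H$ we have $PF_+PTP=PF_+TP+o(1)=PE_-P+o(1)$. Also $PF_-PE_-P=PF_-E_-P+o(1)=P+o(1)$. Thus $PF_-PF_+(PTP)=P+o(1)$, and \eqref{WH} follows.
\end{proof}

\subsection{Modification of the equation outside the absorbing ball}

\begin{proposition}\label{ball}
Under the hypotheses of Theorem \ref{main}, equation \eqref{eq} is globally well posed in $H$ and has a global attractor. For every integer $k\ge0$ it has an absorbing ball in $H^k$, whose radius does not depend on $\delta$.
\end{proposition}

\begin{proof}
The dispersive term maps $H^\beta$ to $H^{-\beta}$, and it drops out of every $H^k$ energy identity. So the standard proofs for $\delta=0$ apply \cite{Lions,Temam}. We recall the higher-order estimate. The energy inequality bounds $\|u\|$ and the time averages of $\|u\|_{H^\beta}^2$ for large times. For $\beta\ge\frac{d+2}4$, the usual commutator and Sobolev inequalities give
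\[
|(B(u,u),A^ku)|\le C\|u\|_{H^\beta}\|u\|_{H^k}\|u\|_{H^{k+\beta}} .
\]
Consequently,
\[
\frac d{dt}\|u\|_{H^k}^2+\nu\|u\|_{H^{k+\beta}}^2\le C\|u\|_{H^\beta}^2\|u\|_{H^k}^2+C\|f\|_{H^k}^2 .
\]
The uniform Gronwall lemma and induction on $k$ give the absorbing balls.
\end{proof}

Fix an integer $s\ge s_0+4$ and an absorbing ball $\mathcal B=\{\|u\|_{H^{s+1}}\le\rho\}$. Let
\[
\mathcal C=\{v\in H:\|v\|_{H^s}\le4\rho\},
\]
and apply Lemma \ref{T} with $r=4\rho$. On the set where $\|\mathcal Pv\|_{H^s}\le4\rho$, define
\[
u=\Theta(v)=T(\mathcal Pv)\,v .
\]
Since $\mathcal Pu=\mathcal Pv$, this map is invertible, with $\Theta^{-1}(u)=T(\mathcal Pu)^{-1}u$.

Only modes with $|\xi|$ comparable to $R$ are changed. Therefore $\|\Theta(v)\|_{H^s}\le C$ on $\mathcal C$. For the same reason, $\|\Theta^{-1}(u)-u\|_{H^s}\le C/R$ on $\mathcal B$. Hence, for large $R$,
\begin{equation}\label{inside}
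\|\Theta^{-1}(u)\|_{H^s}\le2\rho,\qquad\|\Theta^{-1}(u)\|_{H^{s+1}}\le C\qquad\text{for }u\in\mathcal B .
\end{equation}

For $v\in\mathcal C$, write $T=T(\mathcal Pv)$ and $u=Tv$, and set
\begin{equation}\label{N}
\begin{gathered}
b=\mathcal P\big(f-\Lambda u-B(u,u)\big),\\
Z=f-B(u,u)-[\Lambda,T]v-T'[b]v,\qquad\mathcal N(v)=T^{-1}Z .
\end{gathered}
\end{equation}
As long as $v(t)\in\mathcal C$, the function $u=\Theta(v)$ solves \eqref{eq} if and only if $\partial_tv+\Lambda v=\mathcal N(v)$. Indeed, the low modes of either equation say that $\partial_t\mathcal Pv=b$, and then $\partial_tu=T\partial_tv+T'[b]v$.

The set $\mathcal C$ is closed and convex in the Hilbert space $X$. Let $\pi:X\to\mathcal C$ be the nearest-point projection, which is $1$-Lipschitz. Our prepared equation is
\begin{equation}\label{prep}
\partial_tv+\Lambda v=G(v),\qquad G=\mathcal N\circ\pi .
\end{equation}
For each fixed $R$, the range of $G$ is bounded in $H^{s-1}$.

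\subsection{Verification of the Lipschitz condition}

For $h\in H$, write $h=h_1+h_2$, where $h_1$ contains the modes with $\frac34R\le|\xi|\le\frac32R$. The next proposition expresses the cancellation for which $T$ was designed.

\begin{proposition}\label{cancel}
For $v\in\mathcal C$ and $h\in H\cap H^1$, with $T$ and $u$ as in \eqref{N},
\[
\big\|[\Lambda,T]h+B(u,Th)\big\|\le CR^{2\beta-\gamma}\|h\|+C\big(R\|h_2\|+\|\nabla h_2\|\big).
\]
\end{proposition}

\begin{proof}
By linearity we may assume that $h=\PP_\sigma h$. Put $p=\mathcal Pu$, $a=a_\sigma$ and $\tilde a=i\chi_R(p\cdot\xi)a$. By \eqref{phib},
\[
|a-1|_3\le CR^{2-\gamma},\qquad|\tilde a|_2\le CR .
\]
For $R/2\le|\xi|\le2R$ and every $j$,
\[
|\Lambda_\sigma(\xi+j)-\Lambda_\sigma(\xi)-\nabla\Lambda_\sigma(\xi)\cdot j|\le CR^{2\beta-2}|j|^3 .
\]
For $|j|<R/4$ this follows from Taylor's formula. Otherwise each term on the left is $O(|j|^{2\beta})$.

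The commutator $[\Lambda_\sigma,\Op(a)]$ has symbol $\sum_{j\ne0}(\Lambda_\sigma(\xi+j)-\Lambda_\sigma(\xi))a_j(\xi)e^{ij\cdot x}$. By \eqref{homol}, its first-order Taylor part is $-\tilde a$. Thus
\begin{equation}\label{comm}
[\Lambda,T]h=-\mathcal I\PP_\sigma\Op(\tilde a)h+O\big(R^{2\beta-\gamma}\|h\|\big).
\end{equation}

Apply \eqref{comm} to $h_2$, and use
\[
\|B(u,Th_2)\|\le\|u\|_{L^\infty}\|\nabla Th_2\|\le C\big(R\|h_2\|+\|\nabla h_2\|\big).
\]
This gives the required bound for $h_2$.

For $h_1$, estimate \eqref{leak} gives $\|\nabla(Th_1-\Op(a)h_1)\|\le C\|h_1\|$. Moreover, $\|u-p\|_{L^\infty}\le C/R$ and $\|\nabla\Op(a)h_1\|\le CR\|h_1\|$. Since $\chi_R=1$ on the modes of $h_1$,
\[
(p\cdot\nabla)\Op(a)h_1=\Op(\tilde a)h_1+\Op(p\cdot\nabla_xa)h_1 ,
\]
and the last term is $O(\|h_1\|)$. Together these give
\[
B(u,Th_1)=\PP\Op(\tilde a)h_1+O(\|h_1\|).
\]
Adding \eqref{comm} for $h_1$, and recalling that $\gamma\le2\beta$, we obtain
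\[
[\Lambda,T]h_1+B(u,Th_1)=\PP(I-\mathcal I\PP_\sigma)\Op(\tilde a)h_1+O\big(R^{2\beta-\gamma}\|h_1\|\big).
\]
By \eqref{leak}, the first term on the right has norm at most $CR^{-1}|\tilde a|_2\|h_1\|\le C\|h_1\|$.
\end{proof}

\begin{proposition}\label{small}
The map $G$ in \eqref{prep} satisfies \eqref{lip} with
\[
\varepsilon=C\big(R^{2-\gamma}K^{-1}+R^{2-2\beta}K^{-1/2}\big)=o(1).
\]
\end{proposition}

\begin{proof}
Since $\mathcal C$ is convex and $\pi$ is $1$-Lipschitz, it suffices to estimate the derivative $\mathcal N'(v)h$ for $v\in\mathcal C$ and $h\in H\cap H^s$. Put $q=\mathcal Ph$. We have
\begin{equation}\label{sizes}
\|q\|_{H^{s_0}}\le R^{s_0}\|h\|,\quad\|b\|_{H^{s_0}}\le C,\quad\|\mathcal Iv\|\le CR^{-s},\quad\|\mathcal IZ\|\le CR^{3-s}.
\end{equation}
The derivatives of $u$ and $b$ in the direction $h$ are
\[
u'=Th+g,\qquad b'=-\mathcal P\big(\Lambda u'+B(u,u')+B(u',u)\big),
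\]
where $g=T'[q]v$. The field $g$ has only intermediate modes, and $\|g\|\le CR^{s_0-s}\|h\|$. Writing $B$ in divergence form gives $\|b'\|_{H^{s_0}}\le CR^{s_0+3}\|h\|$.

Differentiating \eqref{N}, we find
\begin{align*}
-T\mathcal N'(v)h={}&[\Lambda,T]h+B(u,Th)\\
&+B(Th,u)+T'[b]h\\
&+B(u,g)+B(g,u)+[\Lambda,T'[q]]v+T''[q,b]v+T'[b']v+T'[q]T^{-1}Z .
\end{align*}
The second line is $O(\|h\|)$, because $\nabla u$ is bounded and by \eqref{Tb}. The derivatives of $T$ act only on intermediate modes, and $T^{-1}$ commutes with $\mathcal I$. So \eqref{Tb} and \eqref{sizes} bound every term of the third line by $CR^{s_0+3-s}\|h\|\le C\|h\|$. The first line is estimated in Proposition \ref{cancel}. Thus
\[
\|\mathcal N'(v)h\|\le CR^{2\beta-\gamma}\|h\|+C\big(R\|h_2\|+\|\nabla h_2\|\big).
\]

We have $\|h\|\le m^{-1/2}\|h\|_X$. On the modes of $h_2$, the weight satisfies $w(\xi)\ge c(R+|\xi|)^{2\beta}$. Since $\beta\ge1$, it follows that
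\[
\|\mathcal N'(v)h\|\le C\big(R^{2\beta-\gamma}m^{-1}+R^{1-\beta}m^{-1/2}\big)\sqrt m\,\|h\|_X .
\]
Now \eqref{m} gives the stated value of $\varepsilon$. If $\gamma>2$, then $\beta>1$, and both powers of $R$ are negative. If $\gamma=2$, then $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

For large $R$, Lemma \ref{LP} applies to \eqref{prep} and gives a graph $\mathcal M_1$. By part (3) of that lemma and interpolation, the topologies of $H$ and $H^s$ agree on $\mathcal M_1$. Define
\[
\mathcal M_0=\{v\in\mathcal M_1:\|\Sigma(t)v\|_{H^s}<4\rho\text{ for all }t\ge0\},\qquad\mathcal M=\Theta(\mathcal M_0).
\]

\emph{Invariance.} Trajectories starting in $\mathcal M_0$ remain in $\mathcal M_0\subset\mathcal C$. Hence $\Theta\Sigma(t)=S(t)\Theta$ on $\mathcal M_0$, and $S(t)\mathcal M\subset\mathcal M$. A complete trajectory on the attractor lies in $\mathcal B$. By \eqref{inside} and Lemma \ref{LP}(1), its image under $\Theta^{-1}$ lies in $\mathcal M_0$. So $\mathcal M$ contains the attractor.

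\emph{The graph property.} We first show that $\mathcal M_0$ is open in $\mathcal M_1$. Choose $t_*$ such that $S(t)\Theta(\mathcal C)\subset\mathcal B$ for all $t\ge t_*$. Suppose that $v\in\mathcal M_1$ and $\|\Sigma(t)v\|_{H^s}<4\rho$ on $[0,t_*]$. By \eqref{inside}, the function $\Theta^{-1}S(t)\Theta(v)$ then has $H^s$ norm less than $4\rho$ for all $t\ge0$. It solves \eqref{prep}, so it equals $\Sigma(t)v$, and $v\in\mathcal M_0$. Thus membership in $\mathcal M_0$ is decided by a strict inequality on a compact time interval, which is an open condition.

Now let $v,v'\in\mathcal M_0$ and $h=v-v'$. Then $\|Qh\|\le\varepsilon\|Ph\|$. By \eqref{Tb} and \eqref{sizes},
\begin{equation}\label{Theta}
\Theta(v)-\Theta(v')=T(\mathcal Pv)h+O\big(R^{s_0-s}\|h\|\big).
\end{equation}
Since $\varepsilon=o(1)$, inequality \eqref{WH} gives, for large $R$,
\[
\|P(\Theta(v)-\Theta(v'))\|\ge\tfrac c2\|Ph\|,\qquad\|\Theta(v)-\Theta(v')\|\le C\|Ph\| .
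\]
Hence $\mathcal M$ is a Lipschitz graph over $U=P\mathcal M$. The map $Pv\mapsto P\Theta(v)$ is continuous and injective on the open set $P\mathcal M_0$. So $U$ is open, by invariance of domain. Kirszbraun's theorem extends the graph function to all of $PH$.

\emph{Tracking.} Fix such an $R$; constants may now depend on it. Solutions $u(t)$ starting in a given bounded set lie in $\mathcal B$ after a common time. From then on, $v(t)=\Theta^{-1}(u(t))$ solves \eqref{prep}. Lemma \ref{LP}(2) gives a solution $y(t)$ on $\mathcal M_1$ with $\|v(t)-y(t)\|\le Ce^{-\alpha t}$.

Both $v(t)$ and $y(t)$ are bounded in $H^{s+1/2}$, by \eqref{inside} and Lemma \ref{LP}(3). By interpolation, their difference tends to zero in $H^s$, uniformly over the bounded set. So there is a common time $t_0$ after which $\|y(t)\|_{H^s}<4\rho$. Then $v_0=\Theta(y(t_0))$ belongs to $\mathcal M$. Formula \eqref{Theta} holds on all of $\mathcal C$, so $\Theta$ is Lipschitz there, and
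\[
\|u(t_0+t)-S(t)v_0\|\le Ce^{-\alpha t},\qquad t\ge0.
\]
The rate $\alpha=\nu R^{2\beta}$ can be taken arbitrarily large. \qed

\section{Discussion}

Theorem \ref{main} shows that additional dissipation is not needed to produce an IM on the two-dimensional torus. In three dimensions, no more is needed than Lions' theorem requires. The dispersive term leaves all the $H^k$ energy estimates unchanged, and its only role in the proof is to remove the resonances $\xi\perp j$.

The theorem does not settle the problem for the NSE themselves, nor does it contain the results of \cite{GG,Guo}, which concern $\delta=0$. The constant in Lemma \ref{nonres} degenerates as $\delta\to0$, and the dimension given by our construction tends to infinity. At $\delta=0$, equation \eqref{homol} has no solution of the form $e^\varphi$, with $\varphi$ periodic, unless the circulation of $p$ vanishes along every closed straight line in the direction $\xi$. A divergence-free field for which this holds in all rational directions is zero. So the resonant modes would have to be treated by a different argument.

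Two further cases are left open. The first is $d=3$ with $\gamma=2$, which includes the usual second-order odd viscosity. There the remainder in Proposition \ref{cancel} has the same order as the spectral gaps, and sums of three squares have no large gaps to absorb it. The second is the case of bounded domains with the no-slip condition, where the Fourier calculus behind \eqref{phi} is not available.

\end{document}
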